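\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\length}{length}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\numberwithin{equation}{section}

\title{Projections and gonality of general complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
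Let $C\subset\P^n$, $n\geq4$, be a general complete intersection curve, not of type $(2,2,b)$. We prove that, apart from finitely many multidegrees in all dimensions together, every morphism $f:C\to\P^r$ with $\deg f^*\OO(1)<\deg C$ is a linear projection, and $\gon(C)=\deg C-2n+2$. This extends the theorem of Hotchkiss, Lau and Ullery to general intersections of quadrics and cubics, where Bogomolov instability is not available. We also prove their conjecture on $(2n-1)$-secant $(n-2)$-planes.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{gonality} $\gon(C)$ of a smooth projective curve $C$ is the least degree of a nonconstant map $C\to\P^1$. If $C\subset\P^n$ has degree $d$, an $(n-2)$-plane meeting $C$ in $k$ points gives a projection of degree $d-k$. One would like to know whether $C$ has any other maps of degree less than $d$, and how large $k$ can be.

For smooth plane curves, the gonality is $d-1$ by a theorem of Max Noether. Linear series on complete intersections in $\P^3$ were studied by Ciliberto and Lazarsfeld \cite{CL}, and Basili \cite{Bas} showed that the gonality of these curves is computed by multisecant lines. The multisecants of the general such curve are known as well \cite{EF,HS}.

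Now let $C\subset\P^n$ be a smooth complete intersection of type $(a_1,\dots,a_{n-1})$, where $2\leq a_1\leq\dots\leq a_{n-1}$, and put $d=a_1\cdots a_{n-1}$. Lazarsfeld \cite[Exercise 4.12]{Laz} proved that $\gon(C)\geq(a_1-1)a_2\cdots a_{n-1}$. We say that $C$ has the \emph{projection property} if every nondegenerate morphism $f:C\to\P^r$ with $r\geq1$ and $\deg f^*\OO_{\P^r}(1)<d$ is the projection from an $(n-r-1)$-plane. Our starting point is the following work of Hotchkiss, Lau and Ullery.

\begin{thm}[{\cite[Theorems 1.2 and 4.6]{HLU}}]\label{HLU}
The curve $C$ has the projection property if $4\leq a_1<a_2$. It also has it if $C$ is very general, $a_{n-1}\geq4$, and $a_1+\dots+a_{n-2}\geq n+1$.
\end{thm}

They deduce that a very general $C$ has gonality $d-2n+2$ when $n\geq4$, $a_{n-1}\geq4$ and all the degrees are at least $n-1$ \cite[Theorem 5.12]{HLU}. Both parts of Theorem \ref{HLU} come from Bogomolov's inequality on a surface in which $C$ is cut out by an equation of degree at least four. Neither applies to a curve defined by quadrics and cubics.

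In this paper we treat those curves. We call the type $(a_1,\dots,a_{n-1})$ \emph{admissible} if $n\geq4$, the type is not $(2,2,b)$, and
\[
a_{n-1}\geq4,\qquad\text{or}\qquad a_{n-1}=3\text{ and }n\geq12,\qquad\text{or}\qquad a_{n-1}=2\text{ and }n\geq10^4.
\]
Apart from the family $(2,2,b)$, only finitely many types with $n\geq4$ fail to be admissible.

\begin{thm}\label{main}
A general complete intersection curve of admissible type has the projection property.
\end{thm}

\begin{rem}
The word ``general'' cannot be removed: in every $\P^n$ with $n\geq4$ there are smooth complete intersections of quadrics without the projection property (Example \ref{special}). Some small types must also be excluded, since the property fails for the general intersection of five quadrics in $\P^6$ (Example \ref{small}).
\end{rem}

To obtain the gonality we need to control secant planes. The next theorem does this with no lower bound on the degrees. In the two excluded cases, $C$ lies on a quadric of rank four, and the statement is false.

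\begin{thm}\label{secant}
Let $n\geq4$, and let $C\subset\P^n$ be a general complete intersection curve of any type other than $(2,2,b)$ and $(2,2,2,2)$. For $1\leq k\leq 2n-1$, the $(n-2)$-planes meeting $C$ in length at least $k$ form a family of dimension at most $2n-2-k$. In particular, there are none for $k=2n-1$.
\end{thm}

\begin{thm}\label{gonality}
A general complete intersection curve $C\subset\P^n$ of admissible type has
\[
\gon(C)=d-2n+2.
\]
It has finitely many pencils of this degree, and its Clifford index is $d-2n$.
\end{thm}

For instance, if $n\geq10^4$, then the general intersection of $n-1$ quadrics has gonality $2^{n-1}-2n+2$, whereas Lazarsfeld's bound is $2^{n-2}$. In type $(2,2,b)$ his bound $2b$ is attained, by projection from a plane on a singular quadric. Thus the gonality of the general complete intersection curve is now known for all but finitely many multidegrees. We also obtain \cite[Conjecture 5.13]{HLU}.

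\begin{cor}\label{conj}
Suppose that $n\geq4$, $a_1+\dots+a_{n-2}\geq n+1$ and $a_{n-1}\geq n-1$. Then a very general complete intersection curve of this type has no $(2n-1)$-secant $(n-2)$-plane, and its gonality is $d-2n+2$.
\end{cor}

\begin{rem}
We expect the formula $\gon(C)=d-2n+2$ to hold for the finitely many remaining types with $n\geq4$ other than $(2,2,b)$, but we do not prove this. The constant $10^4$ has not been optimized.
\end{rem}

The proof of Theorem \ref{main} goes as follows. We place $C$ on a very general complete intersection surface $S$. A pencil which is not a projection gives a stable rank two bundle $E$ on $S$. If the general curve has such a pencil, then the pencil deforms with the curve, and this gives a twist of $E|_C$ many sections. We bound the number of sections by specializing to an abelian cover of $\P^1$ or $\P^2$. When $a_{n-1}=3$, ordinary semistability is enough for a contradiction. When $a_{n-1}=2$, we specialize Bridgeland semistable objects instead. The sections then force an identity $Q^2=p_1p_2-p_3p_4$ among quadrics on $S$, where $Q$ is the equation of $C$, and a second use of the same bound rules this out.

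The bundle $E$, and the idea of combining it with generic smoothness over a linear system, are due to Lazarsfeld \cite{BNP}. In the bound on sections we use a filtration of $\pi^*\pi_*$ for a finite cover $\pi$, together with the monotonicity of phases under twisting. These two ingredients are combined, for a different purpose, by Li \cite{Li}. The bound itself is an explicit mass--Hom bound in the sense of Halpern-Leistner and Robotis \cite{HR}. What matters for us is that its constant is linear in $n$.

Section 2 introduces the bundle $E$. Section 3 gives a triviality criterion for bundles on intersections of quadrics, and Section 4 contains the bounds on sections. We prove Theorem \ref{main} in Section 5 and the remaining statements in Section 6.

We work over $\C$ and write $H$ for the hyperplane class. Stability of sheaves means slope stability unless stated otherwise.

\section{Pencils on a moving curve}

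By a pencil $(A,V)$ we mean a line bundle $A$ with a two-dimensional base point free subspace $V\subset H^0(A)$. We call the pencil \emph{exotic} if
\[
\deg A<d\qquad\text{and}\qquad H^0(\OO_C(1)\otimes A^{-1})=0.
\]
The curve $C$ has the projection property if and only if it has no exotic pencil. Indeed, for any nonconstant $f:C\to\P^r$, the bundle $A=f^*\OO(1)$ carries a pencil. Since $C$ is linearly normal, a nonzero map $A\to\OO_C(1)$ turns all sections of $A$ into linear forms.

The curves with an exotic pencil form a constructible set. So for the projection property there is no difference between general and very general curves, and Theorem \ref{main} for $a_{n-1}\geq4$ follows from Theorem \ref{HLU}.

Assume from now until the end of Section 5 that $n\geq4$, that the type is not $(2,2,b)$, and that $a:=a_{n-1}$ is $2$ or $3$. Let $S$ be a very general surface of type $(a_1,\dots,a_{n-2})$, and put $e=\deg S=d/a$. The Noether--Lefschetz theorem gives $\Pic S=\Z H$.

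Let $C\in|\OO_S(a)|$ be smooth, and let $(A,V)$ be a pencil of degree $\delta$ on $C$. Following \cite{BNP}, define a rank two bundle $E$ by the dual exact sequences
\begin{equation}\label{LM}
0\to E^*\to V\otimes\OO_S\to A\to0,\qquad 0\to V^*\otimes\OO_S\to E\to A^{-1}(a)\to0 .
\end{equation}
Then $c_1(E)=aH$ and $c_2(E)=\delta$, and the image of $V^*\otimes\OO_C\to E|_C$ is a line subbundle isomorphic to $A$. Put $N=E|_C\otimes A$, so that there is an exact sequence
\begin{equation}\label{normal}
0\to A^{2}\to N\to\OO_C(a)\to0 .
\end{equation}

\begin{lem}\label{stable}
If the pencil is exotic, then $H^0(E(1-a))=0$ and $E$ is stable. For any line subbundle $A'\subset E|_C$, the kernel $E'$ of $E\to E|_C/A'$ is a vector bundle with
\[
c_1(E')=0,\qquad c_2(E')=\delta-\deg A'.
\]
\end{lem}

\begin{proof}
The vanishing follows from the second sequence in \eqref{LM}. It implies stability, because $a-1$ is the least integer which is at least $a/2$. The Chern classes are those of an elementary transformation: $c_2(E')=c_2(E)-c_1(E)\cdot C+\deg(E|_C/A')$.
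\end{proof}

\begin{lem}\label{moving}
Suppose that the general curve of the given type has an exotic pencil. Then a general $C\in|\OO_S(a)|$ has an exotic pencil for which $H^0(N)\to H^0(\OO_C(a))$ is surjective.
\end{lem}

\begin{proof}
View $\P^1$ as the space of lines in $V^*$. The map $V^*\otimes\OO_S\to E$ defines a section of $E\boxtimes\OO_{\P^1}(1)$. In suitable local frames the map is $\operatorname{diag}(1,Q)$, where $Q$ is an equation of $C$. Hence the zero scheme of the section is the graph of the morphism $f:C\to\P^1$ given by the pencil. It follows that $N$ is the normal bundle of the graph in $S\times\P^1$, and that the surjection in \eqref{normal} is the natural map to $N_{C/S}$.

By assumption, some irreducible variety of pairs $(C,f)$ with $f$ exotic dominates $|\OO_S(a)|$. By generic smoothness, at a general pair every first order deformation of $C$ in $S$ lifts to a deformation of the graph.
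\end{proof}

\section{A triviality criterion on intersections of quadrics}

We begin with a lemma on abelian covers, which will also be used in Section 4. Let $\pi:Y\to Y'$ be a cover of smooth projective varieties obtained by adjoining roots $y_i^{a_i}=g_i$ of sections $g_i\in H^0(\OO_{Y'}(a_i))$. Fix primitive $a_i$-th roots of unity $\zeta_i$. For $\gamma=(j_1,j_2,\dots)$ with $0\leq j_i<a_i$, put $|\gamma|=\sum j_i$, and let $\gamma$ act on $Y$ by $y_i\mapsto\zeta_i^{j_i}y_i$. Thus $\pi_*\OO_Y=\bigoplus_\gamma\OO_{Y'}(-|\gamma|)$.

\begin{lem}\label{filtration}
For a coherent sheaf or bounded complex $G$ on $Y$, the object $\pi^*\pi_*G$ is an iterated extension of the objects $\gamma^*G(-|\gamma|)$.
\end{lem}

\begin{proof}
The functor $\pi^*\pi_*$ is the integral transform with kernel $\OO_{Y\times_{Y'}Y}$. For a single root, the fiber product has equation $\prod_j(y'-\zeta^jy)=0$. The ideals generated by the partial products filter its structure sheaf, and the $j$-th quotient is $\OO(-j)$ on the graph $y'=\zeta^jy$. For several roots, take the tensor product of these filtrations.
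\end{proof}

\begin{prop}\label{gap}
Let $S\subset\P^n$, $n\geq5$, be a very general intersection of $n-2$ quadrics, so that $e=2^{n-2}$ and $K_S=\OO_S(n-5)$. Let $Z\subset S$ be a finite subscheme.
\begin{enumerate}
\item A semistable rank two bundle on $S$ with $c_1=0$ and $c_2<e/8$ is trivial.
\item If $\length Z<e/8$, then $H^1(\I_Z\otimes K_S)=0$.
\item If $\length Z<e/16$, then $H^1(\I_Z\otimes K_S(-1))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove the three statements on a tower of double covers. Let $S_5\subset\P^5$ be a very general K3 surface of type $(2,2,2)$. Let $S_{j+1}\subset\P^{j+1}$ be a very general quadric section of the cone $X_j$ over $S_j$. Then $S_j$ is a smooth intersection of quadrics of degree $e_j=2^{j-2}$, and $\pi:S_{j+1}\to S_j$ is a double cover of the kind just considered.

Ravindra and Srinivas \cite{RS} prove the following: if $L$ is very ample on a normal projective threefold $X$ and $K_X\otimes L$ is globally generated, then restriction to a very general member of $|L|$ is an isomorphism on class groups. The class group of $X_j$ is $\Pic S_j$, and $K_{X_j}(2)=\OO(j-4)$. So $\Pic S_j=\Z H$ for all $j$.

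\emph{Proof of (1) on $S_j$.} Let $F$ be such a bundle. On $S_5$ we have $c_2\leq0$, so $\chi(F)\geq4$, and $h^0(F)\geq2$ by Serre duality. By semistability, two independent sections are generically independent. Since $c_1=0$, they trivialize $F$.

Now let $F$ live on $S_{j+1}$, with $c_2<e_j/4$. The bundle $\pi_*F$ has rank $4$, first Chern class $-2H$, and $\ch_2=e_j-c_2$. By Lemma \ref{filtration}, its Harder--Narasimhan factors have ranks $r_i$ and first Chern classes $-k_iH$ with $0\leq k_i\leq r_i$. Bogomolov's inequality gives
\[
e_j-c_2\leq\frac{e_j}{2}\sum\frac{k_i^2}{r_i}=e_j-\frac{e_j}{2}\sum\frac{k_i(r_i-k_i)}{r_i}.
\]
The last sum is therefore less than $1/2$, while each of its nonzero terms is at least $1/2$. Hence each $k_i$ is $0$ or $r_i$, and the first factor is a semistable rank two bundle $F'\subset\pi_*F$ with $c_1=0$.

The kernel of $\pi^*F'\to F$ has slope zero if it is nonzero. But it lies in $\iota^*F(-1)$, where $\iota$ is the covering involution. So the map is injective, and it is an isomorphism because both determinants are trivial. Thus $c_2(F')=c_2/2<e_j/8$, and $F'$ is trivial by induction.

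\emph{Proof of (2) on $S_j$.} Take a minimal subscheme $Z$ for which (2) fails. The Serre construction \cite[Proposition 3.9]{Laz} gives a locally free extension $0\to\OO\to F\to\I_Z\to0$. This bundle is semistable and has $0<c_2<e_j/8$, contradicting (1).

\emph{Proof of (3) on $S_j$.} On $S_5$ the scheme $Z$ is empty. For $Z\subset S_{j+1}$, the inclusion $\pi_*\I_Z\subset\OO\oplus\OO(-1)y$ gives an exact sequence
\[
0\to\I_{Z_0}\to\pi_*\I_Z\to\I_{Z_1}(-1)\to0 .
\]
The lengths of $Z_0$ and $Z_1$ add up to that of $Z$, and multiplication by $y$ shows that $Z_1\subset Z_0$. So these lengths are less than $e_j/8$ and $e_j/16$ respectively. Since $K_{S_{j+1}}(-1)=\pi^*K_{S_j}$, the claim follows from (2) and (3) on $S_j$.

\emph{Passage to $S$.} Statements (2) and (3) pass from $S_n$ to $S$ by semicontinuity and properness of the relative Hilbert scheme. Let $F$ be as in (1). If $F$ has a nonzero section, it is an extension of some $\I_Z$ by $\OO_S$. This extension splits by (2), so $Z$ is empty and $F$ is trivial.

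Otherwise $F$ is stable. The relative Gieseker moduli space is projective \cite[Theorem 4.3.7]{HL} and $S$ is very general, so a family of such stable bundles $F_t$ specializes to a semistable torsion-free sheaf $F_0$ on $S_n$. By (1) on $S_n$ we have $F_0^{**}=\OO^2$. Hence $F_0$ is an extension of two ideal sheaves of colength less than $e/8$. Therefore $h^1(F_0\otimes K)=0$ and $h^2(F_0\otimes K)=2$. Cohomology and base change now gives $h^0(F_t^*)=h^2(F_t\otimes K)=2$ for nearby $t$, which contradicts stability.
\end{proof}

\section{Bounds on spaces of sections}

\subsection{Semistable bundles on curves}

\begin{prop}\label{curvebound}
Let $C$ be a general complete intersection curve of degree $d$. A semistable rank two bundle $G$ on $C$ of degree at most $5d$ satisfies $h^0(G)\leq4h^0(\OO_C(2))$.
\end{prop}

\begin{proof}
By semistable reduction and semicontinuity, it suffices to treat one smooth curve of each type. We take the curve $y_i^{a_i}=g_i(x_0,x_1)$ with general $g_i$, and its projection $\pi:C\to\P^1$.

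Let $P\subset\pi_*G$ be the sum of the line bundle summands of nonnegative degree. By Lemma \ref{filtration}, $\pi^*P$ has a filtration with factors $P_\gamma\subset\gamma^*G(-|\gamma|)$. Semistability gives $\deg P_\gamma\leq(\frac52-|\gamma|)\,d\rk P_\gamma$. Hence
\[
\deg P+\tfrac12\rk P\leq\sum_\gamma(3-|\gamma|)\rk P_\gamma\leq2\sum_\gamma\max(3-|\gamma|,0)=2h^0(\OO_C(2)).
\]
Finally, $h^0(G)=\deg P+\rk P$ is at most twice the left side.
\end{proof}

\subsection{Stability conditions on surfaces}

Let $Y$ be a smooth projective surface with ample class $H$. For $G\in D^b(Y)$ put
\[
v_0=\ch_0(G),\qquad v_1=\frac{H\cdot\ch_1(G)}{H^2},\qquad v_2=\frac{2\ch_2(G)}{H^2}.
\]
The slope of a sheaf is $v_1/v_0$, so $\OO(t)$ has slope $t$. For $z=\beta+i\alpha$ with $\alpha>0$, there is a Bridgeland stability condition $\sigma_z$ with central charge
\[
Z_z=-(v_2-2v_1z+v_0z^2).
\]
Its heart $\Coh^\beta$ is generated by the sheaves whose nonzero torsion-free quotients have slope greater than $\beta$, together with the shifts $K[1]$ of the torsion-free sheaves $K$ whose nonzero subsheaves have slope at most $\beta$.

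We use the following standard facts; see \cite{Bri}, \cite{AB} and \cite[Sections 5 and 6]{MS}. The condition $\sigma_z$ varies continuously with $z$, and stability of an object is open in $z$. Semistable objects have finite Jordan--H\"older filtrations. Semistable objects, like slope semistable sheaves, satisfy $v_1^2\geq v_0v_2$. The sheaves $\OO(t)$ and the skyscraper sheaves of points are stable for every $z$.

Write $\phi^+_z(G)$ for the largest phase of a Harder--Narasimhan factor of $G$, and $\mass_z(G)$ for the sum of $|Z_z|$ over these factors. Both are continuous in $z$. Mass is subadditive in exact triangles \cite[Proposition 3.3]{Ike}. The first inequality below is called the Bayer property in \cite{Li}.

\begin{lem}\label{twist}
We have $\phi^+_z(G(-1))\leq\phi_z^+(G)$ and $\mass_z(G(1))\leq\exp(1/\alpha)\mass_z(G)$.
\end{lem}

\begin{proof}
For a stable object, $Z_z$ is a real polynomial in $z$ with at most two roots $t_i$, all real. So $\partial_\beta\log Z_z=\sum(z-t_i)^{-1}$. This has nonpositive imaginary part, and its real part is at most $1/\alpha$ in absolute value.

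The stable factors of $G$ at $z$ remain stable nearby. Hence for small $u>0$,
\[
\phi^+_{z+u}(G)\leq\phi^+_z(G),\qquad\mass_{z-u}(G)\leq\exp(u/\alpha)\mass_z(G).
\]
As this holds at every $z$, continuity extends it to all $u>0$. Now take $u=1$, and note that tensoring with $\OO(1)$ carries $\sigma_z$ to $\sigma_{z+1}$.
\end{proof}

From now on we fix $\beta=-3/2$ and $\alpha^2=41/112$, and drop $z$ from the notation. Then $\exp(1/\alpha)<6$. A point has mass $2/H^2$, and
\begin{equation}\label{massO}
\mass(\OO(t))=(t+\tfrac32)^2+\tfrac{41}{112}.
\end{equation}
Consider the additive function
\[
\rho=v_2+\tfrac{25}{14}v_1+\tfrac1{16}v_0=-\operatorname{Re}Z-\tfrac{17}{28\alpha}\operatorname{Im}Z,\qquad\text{so that}\quad\rho(\OO(t))=(t+\tfrac74)(t+\tfrac1{28}).
\]
We can write $\rho=\lambda\operatorname{Im}(\exp(-i\pi\theta)Z)$ with $0<\theta<1$ and $0<\lambda<3/2$, since $\lambda^2=1+\frac{289}{287}$.

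The objects with all phases in $(\theta,\theta+1]$ form the heart $\mathcal A$ of a bounded t-structure, and $\rho\geq0$ on $\mathcal A$. Put $\hat\rho(G)=\rho(H^0_{\mathcal A}(G))$. The long exact cohomology sequence shows that $\hat\rho$ is subadditive in exact triangles. Moreover, $\hat\rho\leq\frac32\mass$, and $\hat\rho(G)=0$ whenever $\phi^+(G)\leq\theta$.

\subsection{Sections on intersections of quadrics}

\begin{prop}\label{massbound}
Let $S\subset\P^n$ be a very general intersection of $n-2$ quadrics. If $G\in D^b(S)$ has $\phi^+(G)\leq\theta$, then
\[
h^0(G(2))\leq144(n+4)\mass(G).
\]
\end{prop}

\begin{proof}
By passing to Harder--Narasimhan factors, we may assume that $G$ is semistable. For a smooth polarized family of complex surfaces, the stack of semistable objects of a given class is of finite type, and it has a good moduli space which is proper over the base \cite[Theorems 1.3 and 1.4]{BLMNPS}. In particular the stack is universally closed over the base. So for each class and each phase, the surfaces carrying a counterexample form a closed set. It therefore suffices to treat one smooth intersection of quadrics.

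We take the surface $y_i^2=g_i(x_0,x_1,x_2)$, $1\leq i\leq n-2$, with general $g_i$. Let $\pi$ be its projection to $\P^2$, and put $F=\pi_*G(2)$. We claim that
\begin{equation}\label{chain}
\tfrac1{16}h^0(F)\leq\hat\rho(F)\leq\hat\rho(\pi^*F)\leq\hat\rho(G(2))+(n-2)\hat\rho(G(1)).
\end{equation}
By Lemma \ref{twist}, the right side is at most $\frac32(36+6(n-2))\mass(G)$, so \eqref{chain} proves the proposition.

On $\P^2$, the stable objects $\OO(-2)[1]$ and $\OO(-1)$ of $\Coh^\beta$ have $\rho<0$, while $\rho(\OO)=1/16$. Hence $\OO(-2)[2]$, $\OO(-1)[1]$ and $\OO$ lie in $\mathcal A$. By Beilinson's theorem their extension closure is the heart of a bounded t-structure, so it equals $\mathcal A$. The first two of these objects have no cohomology. Thus $h^0(F)$ is the multiplicity of $\OO$ in $H^0_{\mathcal A}(F)$, and the first inequality follows.

For the second, note that $\hat\rho(F)$ is the sum of the values of $\hat\rho$ on the shifted cohomology objects of $F$ with respect to $\Coh^\beta$. For $T\in\Coh^\beta$ we have
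\[
\hat\rho(T)=\max_{T'\subset T}\rho(T'),\qquad\hat\rho(T[1])=\hat\rho(T)-\rho(T),
\]
and $\hat\rho$ vanishes on the other shifts. The map $\pi$ is flat, and $\pi^*$ preserves slope semistability and $(v_0,v_1,v_2)$. Hence $\pi^*$ is exact for the hearts $\Coh^\beta$, and it can only increase the maximum above.

The third inequality follows from Lemma \ref{filtration}. The automorphisms $\gamma$ preserve the stability condition, and the terms with $|\gamma|\geq2$ have $\phi^+\leq\theta$ by Lemma \ref{twist}.
\end{proof}

Since $h^0(\OO_S(2))$ grows quadratically in $n$, we obtain the following statement about sheaves.

\begin{cor}\label{destab}
Let $S$ be as in Proposition \ref{massbound}, with $n\geq10^4$. Let $G$ be a coherent sheaf on $S$ with $\mass(G)\leq34$ and $h^0(G(2))\geq h^0(\OO_S(2))$. Then there is a nonzero map of coherent sheaves $G'\to G$ such that
\begin{enumerate}
\item $\rho(G')>0$;
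\item every nonzero torsion-free quotient of $G'$ has slope greater than $-1/28$;
\item the kernel $K$ is torsion-free, and $v_1(K)\leq-\frac32\rk K$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $h^0(\OO_S(2))>n^2/2>144\cdot34\,(n+4)$, so $\phi^+(G)>\theta$. Let $G'$ be the first Harder--Narasimhan factor of $G$. It is a subobject in $\Coh^\beta$ of the largest subsheaf $T\subset G$ lying in $\Coh^\beta$. So $G'$ is a sheaf, and $K=\mathcal H^{-1}(T/G')$ satisfies (3). The phase of $G'$ lies in $(\theta,1]$. Hence $\rho$ is positive on every nonzero quotient of $G'$ in $\Coh^\beta$, which gives (1).

If $G'$ has positive rank, let $F$ be the last factor in its slope Harder--Narasimhan filtration, and let $\mu$ be its slope. Then $\mu>-3/2$, and $F$ is a quotient of $G'$ in $\Coh^\beta$. Bogomolov's inequality gives
\[
0<\rho(F)\leq(\mu+\tfrac74)(\mu+\tfrac1{28})\rk F.
\]
Thus $\mu>-1/28$, which is (2).
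\end{proof}

\section{Proof of the projection theorem}

We now prove Theorem \ref{main}. Suppose that it fails, and choose $C\subset S$ and an exotic pencil $(A,V)$ of degree $\delta<d$ as in Lemma \ref{moving}.

\subsection{The case $a_{n-1}=3$}

We first show that $N$ is semistable. Let $A'\subset E|_C$ be a line subbundle of degree $b>\delta$. The bundle $E'$ of Lemma \ref{stable} has $c_1=0$ and $c_2<0$, so by Bogomolov's inequality $E'(-1)$ has a nonzero section. Since $H^0(E'(-2))\subset H^0(E(-2))=0$, this section has finitely many zeros. Hence
\[
0\leq c_2(E'(-1))=\delta-b+e.
\]
So every line subbundle of $E|_C$ has degree at most $\delta+e<4e$. As $\deg E|_C=9e$, both $E|_C$ and $N$ are semistable.

Write $h(k)=h^0(\OO_C(k))$. We have $\deg N=2\delta+3d<5d$, so Lemma \ref{moving} and Proposition \ref{curvebound} give
\[
h(3)<h^0(A^2)+h(3)=h^0(N)\leq4h(2).
\]
Suppose that $C$ is cut out by $p\leq n-2$ quadrics and $q=n-1-p$ cubics. Then $h(2)=\binom{n+2}2-p$ and $h(3)=\binom{n+3}3-p(n+1)-q$, so
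\[
h(3)-4h(2)\geq\frac{n-9}{3}\binom{n+2}{2}-(n-2)(n-3)-1.
\]
The right side is zero for $n=12$ and positive for $n>12$. This is a contradiction.

\subsection{The case $a_{n-1}=2$}

Here $n\geq10^4$, $d=2e$ and $K_C=\OO_C(n-3)$. Let $Q\in H^0(\OO_S(2))$ be the equation of $C$. The line bundle $L=A^2(-2)$ has negative degree. By Lemma \ref{moving}, the class $\xi\in H^1(L)$ of the extension
\[
0\to L\to N(-2)\to\OO_C\to0
\]
is killed by multiplication by every section of $\OO_C(2)$.

\begin{lem}\label{support}
There is an effective divisor $D$ on $C$ of degree less than $e/16$ such that the inclusion $\OO_C(-D)\to\OO_C$ lifts to $N(-2)$.
\end{lem}

\begin{proof}
Pull the extension back along $\OO_S\to\OO_C$ to obtain a sheaf $G$ on $S$ with
\[
0\to L\to G\to\OO_S\to0 .
\]
Then $H^0(G(2))\to H^0(\OO_S(2))$ is surjective. The sheaf $L$ contains $\OO_C(-2)$ with colength $2\delta<4e$. So by \eqref{massO},
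\[
\mass(G)\leq\mass(\OO)+\mass(\OO(-2))+\mass(\OO(-4))+8<18.
\]
Let $G'\to G$ and $K$ be as in Corollary \ref{destab}, and put $k=\rk K$. Let $L'$ be the intersection of $L$ with the image of $G'$, and let $J$ be the image of $G'$ in $\OO_S$. Thus $G'$ has a filtration with factors $K$, $L'$ and $J$.

By property (2), $J$ is zero or the ideal of a finite subscheme. In either case $v_1(J)=0$ and $\rho(J)\leq1/16$. If $L'\neq0$, it is a line bundle of negative degree on $C$, so $v_1(L')=2$ and $\rho(L')<-4+\frac{25}7=-\frac37$. Properties (2) and (3) give
\[
-\tfrac1{28}(k+1)\leq v_1(G')=v_1(K)+v_1(L')\leq-\tfrac32k+2,
\]
so $k\leq1$.

Suppose that $k=0$. Since $\rho(G')>0$, we must have $L'=0$. So $G'=J=\I_Z$, and $\length Z<e/32$. The map $\I_Z\to N(-2)$ factors through $\OO_C(-D)$, where $D=Z\cap C$, and this is the required lift.

Suppose that $k=1$. As $v_1$ takes integer values, we get $v_1(K)=-2$, $L'\neq0$ and $v_1(G')=0$. The torsion subsheaf of $G'$ embeds in $L$. If it were nonzero, the quotient of $G'$ by it would have $v_1=-2$ and rank at most two, against (2). So $G'$ is torsion-free. The kernel of $G'\to J$ has rank one and $v_1=0$, so it is the ideal $\I_Z$ of a finite subscheme. From
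\[
0<\rho(G')\leq\tfrac18-\tfrac2e\length Z
\]
we get $\length Z<e/16$. Put $D=Z\cap C$. The surjection $\I_Z\to L'$ identifies $L'$ with $\OO_C(-D)$. Hence $L(D)\cong\OO_C(B)$, where $B$ is effective and $\deg B<\deg D$.

The obstruction to the lift is the image of $\xi$ in
\[
H^1(L(D))=H^0(\OO_C(n-3)(-B))^*.
\]
This functional vanishes on $H^0(\OO_C(2))\cdot H^0(\OO_C(n-5)(-B))$. By Proposition \ref{gap}(3), $B$ imposes independent conditions on forms of degree $n-6$. So its homogeneous ideal in $\P^n$ is generated in degrees at most $n-5$. Since $C$ is projectively normal, the functional is zero.
\end{proof}

\begin{lem}\label{plucker}
There are $p_1,\dots,p_4\in H^0(\OO_S(2))$ such that $Q,p_1,\dots,p_4$ are linearly independent and $Q^2=p_1p_2-p_3p_4$ on $S$.
\end{lem}

\begin{proof}
Twisting and saturating the lift of Lemma \ref{support} gives a line subbundle $A'\subset E|_C$, different from the subbundle $A$, of degree at least $2d-\delta-\deg D$. The bundle $E'$ of Lemma \ref{stable} has
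\[
c_2(E')\leq2\delta-2d+\deg D<e/16.
\]
It is semistable, because $H^0(E(-1))=0$. By Proposition \ref{gap}(1) it is trivial. In particular $\deg A'=\delta>0$.

Let $u_1,u_2$ be a basis of $V^*\subset H^0(E)$, and let $u_3,u_4$ be a basis of $H^0(E')\subset H^0(E)$. On $C$ these pairs generate $A$ and $A'$, so each pair remains linearly independent there. Put $p_{ij}=u_i\wedge u_j\in H^0(\OO_S(2))$. After scaling we have $p_{12}=p_{34}=Q$, and the Pl\"ucker relation reads
\[
Q^2=p_{13}p_{24}-p_{14}p_{23}.
\]

It remains to show that the four quadrics on the right are independent on $C$. They are the images of the products $u_iu_j$ under the nonzero map $A\otimes A'\to\OO_C(2)$. If these products were dependent, then after changing the basis $u_3,u_4$ we would have $u_1/u_2=u_3/u_4$ on $C$. The maps $(u_1,u_2)$ and $(u_3,u_4)$ from $\OO_S^2$ to $E$ would then have the same kernel along $C$. Their duals $E^*\to\OO_S^2$ would have the same image, so the two maps would differ by an automorphism of $E$. As $E$ is stable, this automorphism is a scalar, and the subbundles $A$ and $A'$ would coincide.
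\end{proof}

We can now finish the proof. Lemma \ref{plucker} applies to a general $Q$. So the variety of independent tuples $(Q,p_1,\dots,p_4)$ with $Q^2=p_1p_2-p_3p_4$ has a component dominating $H^0(\OO_S(2))$. Take a general point of this component, and define $M$ and $Z$ by
\[
0\to M\to\OO_S^5\xrightarrow{(2Q,\,-p_2,\,-p_1,\,p_4,\,p_3)}\OO_S(2)\to\OO_Z\to0 .
\]
The tangent space to the variety lies in $H^0(M(2))$, so $h^0(M(2))\geq h^0(\OO_S(2))$. The scheme $Z$ is contained in the divisor of $p_1$ on $C$, so its length is at most $4e$. By \eqref{massO},
\[
\mass(M)\leq5\mass(\OO)+\mass(\OO(2))+8<34 .
\]

Corollary \ref{destab} now gives a nonzero subsheaf of $M$ of slope greater than $-1/28$. Its rank is at most four and $\Pic S=\Z H$, so its slope is nonnegative. Its saturation in $\OO_S^5$ then has constant Pl\"ucker coordinates, and so equals $U\otimes\OO_S$ for a nonzero subspace $U\subset\C^5$. Since $M$ is saturated, $U\subset H^0(M)$. This contradicts the independence of $Q,p_1,\dots,p_4$, and Theorem \ref{main} is proved. \qed

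\section{Secant $(n-2)$-planes and the gonality}

\subsection{Divisors with small span}

Let $C$ be a general curve of a type allowed in Theorem \ref{secant}, with equations $F_1,\dots,F_{n-1}$, and let $p$ be the number of quadrics among them. The hypothesis says that $p\leq1$ if $n=4$, and $p\leq3$ if $n=5$. So in all cases
\begin{equation}\label{fewquadrics}
p<2n-6\qquad\text{and}\qquad p\leq\binom{n-2}2 .
\end{equation}
Quadrics of rank at most four have codimension $\binom{n-2}2$. Hence no quadric containing $C$ contains an $(n-2)$-plane.

For a finite scheme $D\subset\P^n$, we dehomogenize by a linear form which vanishes nowhere on $D$. Let $R_D\subset H^0(\OO_D)$ be the image of the space of linear forms. It contains $1$ and generates the algebra. We use a familiar argument from Gale duality (compare \cite{EP}).

\begin{lem}\label{gale}
Let $W\subset H^0(\OO_D)$ be a subspace with $WR_D^2\neq H^0(\OO_D)$. After replacing $D$ by a nonempty subscheme and $W$ by its restriction, there is a functional $\varphi$ vanishing on $WR_D^2$ such that the pairing $(x,y)\mapsto\varphi(xy)$ is nondegenerate. In particular, $\dim WR_D+\dim R_D\leq\length D$.
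\end{lem}

\begin{proof}
Take $\varphi\neq0$ vanishing on $WR_D^2$, and divide by the largest ideal contained in $\ker\varphi$. The subspaces $WR_D$ and $R_D$ are orthogonal for the resulting pairing.
\end{proof}

\begin{lem}\label{span}
If $D\subset C$ is a divisor with $\dim R_D\leq n-2$, then $\deg D\leq\frac32\dim R_D$.
\end{lem}

\begin{proof}
We use induction on $h=\dim R_D$, the case $h=1$ being clear. Collinear schemes of length four depend on $2n+2$ parameters and impose $4(n-1)-p$ conditions on the equations. By \eqref{fewquadrics}, the general $C$ contains none. This settles $h=2$.

Let $3\leq h\leq n-2$, and put $k=\lfloor3h/2\rfloor+1$, so that $k<2h$. Suppose that $C$ contains a divisor $D$ of degree $k$ with $\dim R_D\leq h$. By the induction hypothesis, no nonempty $D'\subset D$ has $\deg D'\geq2\dim R_{D'}$. Lemma \ref{gale} with $W=\C$ then shows that $D$ imposes independent conditions on quadrics. So it imposes $k(n-1)$ conditions on the equations.

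Curvilinear schemes of length $k$ lying in an $(h-1)$-plane depend on at most $h(n+1-h)+k(h-1)$ parameters. This is less than $k(n-1)$, because
\[
k(n-h)>\tfrac32h(n-h)\geq h(n+1-h).
\]
Hence the general $C$ contains no such $D$.
\end{proof}

\subsection{Proof of Theorem \ref{secant}}

Put $m=n-2$. Let $\Lambda$ be an $m$-plane, and let $D\subset C\cap\Lambda$ be a subscheme. The difficulty is that $D$ need not impose independent conditions on quadrics. We will show that it imposes independent conditions on all the equations taken together.

The scheme $C\cap\Lambda$ is curvilinear, so its ideal in $\Lambda$ is locally generated by $m$ elements. Near each point of $D$, the $m+1$ generators $F_i|_\Lambda$ therefore satisfy a relation $\sum\lambda_iF_i|_\Lambda=0$ in which some $\lambda_i$ is a unit. We regard the $\lambda_i$ as elements of $H^0(\OO_D)$. Differentiating and using Euler's formula, we get
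\begin{equation}\label{gradient}
\sum_i\lambda_i\nabla(F_i|_\Lambda)=0\quad\text{on }D,
\end{equation}
where $\nabla$ is the gradient in homogeneous coordinates on $\Lambda$.

\begin{prop}\label{independent}
If $\deg D\leq2m+3$, then the map
\[
\bigoplus_iH^0(\OO_{\P^n}(a_i))\to H^0(\OO_D),\qquad(G_i)\mapsto\sum\lambda_iG_i,
\]
is surjective.
\end{prop}

\begin{proof}
Write $R=R_D$ and $W=\sum\lambda_iR^{a_i-2}$, so that the image is $WR^2$. The space $W$ contains a unit. After dividing the $\lambda_i$ by it, we may assume that $1\in W$.

Suppose that the map is not surjective, and shrink $D$ as in Lemma \ref{gale}. Then $\deg D\geq2\dim R$, so by Lemma \ref{span} the scheme $D$ spans $\Lambda$. Thus, for some $\varepsilon\in\{0,1\}$,
\begin{equation}\label{epsilon}
\dim R=m+1,\qquad\dim WR=m+1+\varepsilon,\qquad\deg D\geq2m+2+\varepsilon .
\end{equation}

If $W=\C$, then the $\lambda_i$ are constants, and $\lambda_i=0$ whenever $a_i\geq3$. So $\sum\lambda_iF_i$ is a nonzero quadric. By \eqref{gradient} its restriction to $\Lambda$ is singular along $D$, hence zero. This is impossible, so we can choose a nonconstant $w\in W$.

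\emph{Claim: multiplication by $w$ has no eigenvector in $R$.} Suppose that $u=w-c$, with $c\in\C$, kills a subspace of $R$ of dimension exactly $\nu\geq1$. As $u\neq0$, we have $\nu\leq m$. If $\nu=m$, then $uR=\C u$, so $\C u$ is an ideal. It lies in $WR^2\subset\ker\varphi$, which contradicts nondegeneracy.

If $\nu<m$, let $D_1,D_2\subset D$ be defined by the ideal $(u)$ and by its annihilator. Their degrees add up to $\deg D$. We have $\dim R_{D_2}=m+1-\nu$. Also $\dim(R\cap uR)\geq m+1-\nu-\varepsilon$, so $\dim R_{D_1}\leq\nu+\varepsilon$. Lemma \ref{span} applies to both schemes and gives $\deg D\leq\frac32(m+1+\varepsilon)$. This contradicts \eqref{epsilon} and proves the claim.

In particular $wR\not\subset R$, so $\varepsilon=1$ and $\deg D=2m+3$. Let
\[
R_j=\{x\in R:\ wx,\dots,w^jx\in R\}.
\]
Then $R_{j+1}$ is the kernel of $w^{j+1}:R_j\to WR/R$, so it has codimension at most one in $R_j$. Choose $0\neq x\in R_m$. By the claim, $x,wx,\dots,w^mx$ are independent, so they form a basis of $R$. As $1\in R$, the element $x$ is a unit with $x^{-1}\in\C[w]$. Hence $H^0(\OO_D)=\C[w]$, and $1,w,\dots,w^{2m+2}$ are independent.

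Now $WR=x\,\C[w]_{\leq m+1}$. So any $w'\in W$ satisfies $w'\,\C[w]_{\leq m}\subset\C[w]_{\leq m+1}$, and comparing degrees gives $W=\langle1,w\rangle$. If $a_i\geq3$, then $\lambda_iR\subset W$. Nonzero elements of $W$ act injectively on $R$ by the claim, and $\dim R\geq3$. So $\lambda_i=0$ for these $i$. We can therefore write $\sum\lambda_iF_i=Q_0+wQ_1$, where $Q_0$ and $Q_1$ are quadrics in the ideal of $C$, not both zero.

Let $M_0,M_1$ be the symmetric matrices of $Q_0|_\Lambda,Q_1|_\Lambda$ in the coordinates $x,wx,\dots,w^mx$, and put $\eta(t)=(1,t,\dots,t^m)^T$. Equation \eqref{gradient} says that $(M_0+wM_1)\eta(w)=0$. The entries have degree at most $m+1$ in $w$, so $(M_0+tM_1)\eta(t)=0$ identically in $t$. By symmetry, $(t-t')\,\eta(t')^TM_1\eta(t)=0$ for all $t,t'$. Hence $M_1=0$, and then $M_0=0$. So $Q_0$ and $Q_1$ vanish on $\Lambda$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{secant}]
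Let $T\subset\bigoplus H^0(\OO_{\P^n}(a_i))$ be a dense open set of tuples defining smooth curves which satisfy Lemma \ref{span} and lie on no quadric of rank at most four. Proposition \ref{independent} holds for all of these curves.

Fix $\Lambda$, and consider pairs $((F_i),D)$ with $(F_i)\in T$ and $D\subset C\cap\Lambda$ of length $k\leq2n-1=2m+3$. A first order deformation of such a pair consists of a tuple $(G_i)$ and a homomorphism $\I_{D/\Lambda}\to\OO_D$ sending $F_i$ to $G_i$. This forces $\sum\lambda_iG_i=0$ on $D$, which is $k$ independent conditions by Proposition \ref{independent}. By generic smoothness, the tuples with $\length(C\cap\Lambda)\geq k$ have codimension at least $k$ in $T$. The theorem follows, since $\Lambda$ moves in a Grassmannian of dimension $2n-2$.
\end{proof}

\subsection{The gonality}

\begin{proof}[Proof of Theorem \ref{gonality}]
Every complete intersection curve in $\P^n$ with $n\geq4$, other than those of type $(2,2,2)$, meets some $(n-2)$-plane in length at least $2n-2$ \cite[Theorem 1.4]{HLU}. So $\gon(C)\leq d-2n+2$. By Theorem \ref{main}, every pencil of minimal degree is a projection. Theorem \ref{secant} then gives equality, and shows that there are finitely many such pencils. A curve with finitely many pencils of minimal degree has Clifford index $\gon(C)-2$, by \cite[Corollary 2.3.1]{CM}.
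\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
The statement on secant planes is contained in Theorem \ref{secant}. Theorem \ref{gonality} gives the gonality except in the types $(2,3,3)$ and $(3,3,3)$, where $d$ is $18$ or $27$. For these, the bundle $E$ of an exotic pencil is stable by Lemma \ref{stable}. Bogomolov's inequality gives $4\delta\geq9e=3d$, and so $\delta\geq d-6$ in both cases. The least degree of a projection is $d-6$, as in the previous proof.
\end{proof}

We end with the two examples promised in the introduction.

\begin{exmp}\label{special}
Let $C_0\subset\P^4$ be a smooth intersection of three quadrics, that is, a canonical curve of genus five. A general line bundle $A_0$ of degree six on $C_0$ is a nonspecial base point free pencil, so it is exotic. For $n\geq5$, cut the cone over $C_0$ in $\P^n$ by $n-4$ general hypersurfaces of any degrees at least two. The result is a smooth complete intersection curve $C$ with a finite map $\pi:C\to C_0$, and $\pi_*\OO_C$ is a sum of bundles $\OO_{C_0}(-j)$ with $j\geq0$. By the projection formula, $\pi^*A_0$ gives an exotic pencil of degree $3d/4$ on $C$.
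\end{exmp}

\begin{exmp}\label{small}
A general intersection $C$ of five quadrics in $\P^6$ has degree $32$ and genus $49$. The Brill--Noether existence theorem gives $\dim W^1_{31}(C)\geq11$. Suppose that $C$ had the projection property. Then every point of $W^1_{31}(C)$ would have the form $\OO_C(1)(B-D)$, where $D$ is a divisor of some degree $k\geq1$ cut out by a $4$-plane, and $B$ is effective of degree $k-1$. By Theorem \ref{secant}, these line bundles depend on at most $(10-k)+(k-1)=9$ parameters. So $C$ does not have the projection property.
\end{exmp}

\end{document}
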